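\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\F{\mathbb F}
\newcommand\K{\mathbb K}
\newcommand\Zh{\widehat{\mathbb Z}}
\newcommand\Mb{\overline M}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cP{\mathcal P}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{theoremintro}[1]
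 {\begin{quote}\textsc{Theorem} (#1). \itshape}{\end{quote}}

\title{Positive Entropy and Asymptotic Randomization in\\ Abelian Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hellouin de Menibus, Salo and Theyssier proved that an abelian cellular automaton (CA) randomizes the harmonically mixing measures in density if and only if it has no soliton. We prove that these automata randomize a class of measures defined without any mixing or Fourier decay hypothesis: the totally ergodic measures that have positive entropy on every nontrivial algebraic factor of every power of the CA. The result holds for all finite abelian alphabets and in every dimension, the exceptional times have zero Banach density, and the earlier theorem follows from it. In particular, a linear CA over $\Z/p\Z$ with at least two nonzero coefficients randomizes every totally ergodic measure of positive entropy. For measures of completely positive entropy we obtain an exact criterion: a CA without soliton randomizes such a measure unless it is carried by a coset of a proper subgroup shift that is stable under a power of the CA.
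\end{abstract}

\section{Introduction}

A surjective cellular automaton preserves the uniform Bernoulli measure $\lambda$, and when the local rule is algebraic this measure often attracts other ones. Miyamoto and Lind \cite{Miy,Lind} found that the iterates of a fully supported Bernoulli measure under addition modulo $2$ converge to $\lambda$ in Ces\`aro mean. This phenomenon, called \emph{randomization}, was extended to measures with summable decay of correlations \cite{FMMN}. Pivato and Yassawi \cite{PY1,PY2} extended it to \emph{harmonically mixing} measures, whose Fourier coefficients are small at all characters of large rank. Hellouin de Menibus, Salo and Theyssier \cite{HST} then identified the automata concerned: an abelian CA randomizes all harmonically mixing measures in density exactly when it has no soliton. Recently Sablik and Sep\'ulveda \cite{SS} obtained randomization of the same measures along polynomial times, for cyclic alphabets.

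The initial measures are less well understood than the automata. Harmonic mixing already fails for a hidden Markov measure on the even shift \cite{PY3}. The paper \cite{PY3} uses a weaker Fourier condition to treat such measures for a restricted family of scalar CA, and describes the measures randomized by $1+\sigma$ through another Fourier condition. On the circle, entropy is enough. If $a,b\geq2$ are coprime, the images under $\times b^t$ of an ergodic $\times a$-invariant measure of positive entropy converge to Lebesgue measure in Ces\`aro mean (Johnson and Rudolph \cite{JR}, Host \cite{Host}). The literal analogue for CA is false, since Pivato \cite{Piv} gave an ergodic measure of positive entropy that $1+\sigma$ does not randomize. Entropy has been used successfully for measures that are \emph{already invariant} under the CA \cite{HMM,Ein,Sab,Tal}. The rigidity theorems that single out $\lambda$ require ergodicity properties which may be lost in a weak limit, so they do not identify the limits of Ces\`aro means.

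In this paper we show that the analogue becomes true under total ergodicity, for all abelian CA without soliton on $\A^{\Z^d}$. Say that a shift-invariant measure is \emph{$F$-degenerate} if it has zero entropy modulo some proper closed subgroup that is stable under the shifts and under a power of $F$.

\begin{theoremintro}{Theorem~\ref{thm:main}}
An abelian CA $F$ has no soliton if and only if it randomizes, outside a set of times of zero Banach density, every totally ergodic measure that is not $F$-degenerate.
\end{theoremintro}

Applied to one Bernoulli measure, this statement gives back the characterization of \cite{HST} for all harmonically mixing measures. When $\A=\Z/p\Z$, degeneracy simply means zero entropy.

\begin{theoremintro}{Corollary~\ref{cor:prime}}
A linear CA over $\Z/p\Z$ with at least two nonzero coefficients randomizes every totally ergodic measure of positive entropy.
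\end{theoremintro}

To our knowledge this is new even for addition modulo $2$ and for measures isomorphic to Bernoulli shifts. For measures of completely positive entropy, the sufficient condition is also necessary.

\begin{theoremintro}{Theorem~\ref{thm:cpe}}
An abelian CA $F$ without soliton randomizes a measure of completely positive entropy if and only if this measure is not carried by a coset of a proper closed subgroup that is stable under the shifts and under a power of $F$.
\end{theoremintro}

This class contains the mixing Markov measures with arbitrary support, their factors, and all factors of i.i.d.\ fields on $\Z^d$.

We use characters as in \cite{PY1,HST}, but we do not estimate their rank. We follow instead the leading edge of $\chi\circ F^t$. After a change of frame, this edge converges along residue classes of $t$ to an infinite formal character $\psi_z$, indexed by a profinite integer $z$. We join the initial configuration with its images at large times. An entropy computation in this joining shows that, if randomization fails, $\psi_z$ can be predicted from the remote spatial past with positive probability. Total ergodicity turns this into an almost sure prediction, which forces degeneracy.

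Several ideas are borrowed. Playing the invariance under one map against the entropy of another is the mechanism of Rudolph's theorem \cite{Rud}, brought to zero-dimensional groups in \cite{HMM,Ein}. The first step of Proposition~\ref{prop:invariant} is a counterpart of the entropy inequality for irreducible actions of Einsiedler and Lindenstrauss \cite{EL}. Lemma~\ref{lem:ratio} adapts the minimal set argument of additive combinatorics, in the form used by Petridis \cite{Pet}.

Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:entropy} shows that time-invariant information carries no spatial entropy. Section~\ref{sec:formal} constructs the limits $\psi_z$, and Section~\ref{sec:predict} relates their predictability to degeneracy. The main theorem, its consequences and examples are in Section~\ref{sec:main}, and Section~\ref{sec:open} lists some questions.

\section{Definitions and tools}\label{sec:defs}

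Let $d\geq1$, let $\A$ be a nontrivial finite abelian group, and let $X=\A^{\Z^d}$. The shifts are given by $(\sigma^nx)_i=x_{i+n}$. An \emph{abelian CA} is a continuous group endomorphism $F$ of $X$ that commutes with the shifts. A configuration is \emph{finite} if it has finitely many nonzero cells.

\begin{definition}[Soliton]
A \emph{soliton} of $F$ is a finite configuration $c\neq0$ such that $F(c)=0$, or $F^a(c)=\sigma^n(c)$ for some $a\geq1$ and $n\in\Z^d$.
\end{definition}

By the pigeonhole principle, $F$ has a soliton if and only if the iterates of some nonzero finite configuration have supports of bounded diameter. This is the description given in the introduction of \cite{HST}. The case $F(c)=0$ does not appear in their formal definition, and it is needed to exclude, for instance, the zero map. If $F$ has no soliton, then neither has $\sigma^{-m}F^a$ for $a\geq1$, nor has $F\times\dots\times F$.

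\subsection{Cellular automata acting on probability measures}

Spaces of measures carry the weak-$*$ topology, and $\lambda$ is the Haar measure of $X$.

\begin{definition}[Randomization]
$F$ \emph{randomizes $\mu$ in uniform density} if, for every neighborhood $\mathcal U$ of $\lambda$, the proportion of times $t\in I$ with $F^t\mu\notin\mathcal U$ tends to $0$ as the length of the interval $I\subset\N$ tends to infinity. It randomizes $\mu$ \emph{in density} if this holds for the intervals $I=[0,k)$.
\end{definition}

\begin{definition}
Let $\mu$ be a shift-invariant probability measure on $X$.
\begin{itemize}
\item $\mu$ is \emph{totally ergodic} if $\sigma^n$ is ergodic for every $n\in\Z^d\setminus\{0\}$.
\item $\mu$ has \emph{completely positive entropy} if all its nontrivial factors have positive entropy.
\item $\mu$ is \emph{$F$-degenerate} if there are $Q\geq1$ and a closed shift-invariant subgroup $X'\neq X$ with $F^Q(X')\subset X'$, such that the image of $\mu$ in $X/X'$ has zero entropy.
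\end{itemize}
Entropy always refers to the action of $\Z^d$ by shifts.
\end{definition}

\begin{lemma}\label{lem:cesaro}
Let $\mu$ be shift-invariant. If $|I_k|^{-1}\sum_{t\in I_k}F^t\mu\to\lambda$ for every sequence of intervals with $|I_k|\to\infty$, then $F$ randomizes $\mu$ in uniform density.
\end{lemma}

\begin{proof}
The averages of the Dirac masses at $F^t\mu$, $t\in I_k$, are probability measures on the compact convex set of shift-invariant measures. Each of their limit points has barycenter $\lambda$. As $\lambda$ is ergodic, it is an extreme point, so the limit is the Dirac mass at $\lambda$.
\end{proof}

\subsection{Fourier theory}

Let $M$ be the group of characters of $X$, written additively. A character is a finite sum $\chi=\sum_n\chi_nu^n$ with $\chi_n\in\widehat\A$, and $\chi(x)=\prod_n\chi_n(x_n)$. Its \emph{rank} is the number of nonzero terms. Thus $M$ is a module over $R=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, with $u^n\chi=\chi\circ\sigma^n$. It is generated by $r$ elements, where $r$ is the number of generators of $\widehat\A$. For a prime $p$ we write $R_p=R/pR$. The $p$-torsion $M[p]$ is a free $R_p$-module of rank at most $r$.

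The \emph{dual} of $F$ is the $R$-linear map $T\chi=\chi\circ F$. By the Cayley--Hamilton theorem, every power of $T$ satisfies a monic equation of degree $r$ over $R$.

We write $\mu[\chi]=\int\chi\,d\mu$, so that $F^t\mu[\chi]=\mu[T^t\chi]$. Measures converge to $\lambda$ if and only if their coefficients at each $\chi\neq0$ tend to $0$. A measure $\mu$, not necessarily shift-invariant, is \emph{harmonically mixing} if $\mu[\chi]\to0$ as $\rank\chi\to\infty$.

\begin{lemma}\label{lem:dual}
$F$ has no soliton if and only if $T$ and all the maps $T^a-u^n$ ($a\geq1$, $n\in\Z^d$) are injective on $M$.
\end{lemma}

\begin{proof}
By the Garden of Eden theorem \cite{CSC}, an abelian CA is surjective if and only if its kernel contains no nonzero finite configuration. Its image is a closed subgroup, so it is surjective if and only if its dual is injective. Apply this to $F$ and to $F^a-\sigma^n$.
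\end{proof}

\subsection{Entropy}

Fix real numbers $1,\alpha_2,\dots,\alpha_d$ that are linearly independent over $\mathbb Q$, and put
\[\ell(n)=n_1+\alpha_2n_2+\dots+\alpha_dn_d.\]
The map $\ell$ is injective, so it orders $\Z^d$. In dimension one, $\ell(n)=n$.

Let $\Z^d$ act on a probability space by measure-preserving maps, again denoted $\sigma^n$. For a finite-valued random variable $\xi$ and $B\subset\Z^d$, put $\xi_B=(\xi\circ\sigma^n)_{n\in B}$. If $\cC$ is a shift-invariant $\sigma$-algebra, then $H(\xi_B\mid\cC)/|B|$ converges along every F\o lner sequence to a limit $h(\xi\mid\cC)$, which depends only on $\cC$ and on the $\sigma$-algebra generated by $\xi_{\Z^d}$. We use two classical formulas, neither of which requires ergodicity:
\begin{align}
h(\xi,\eta\mid\cC)&=h(\xi\mid\cC)+h(\eta\mid\cC\vee\xi_{\Z^d}),\label{eq:add}\\
h(\xi\mid\cC)&=H(\xi\mid\cC\vee\xi_{\{\ell<0\}}).\label{eq:past}
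\end{align}
The first is the addition formula \cite{WZ}. The second follows from the chain rule along the order $\ell$ and martingale convergence. It shows that $h(\xi\mid\cC)$ is continuous along increasing sequences of $\sigma$-algebras $\cC$.

Let $y$ be an $X$-valued random variable with $y\circ\sigma^n=\sigma^ny$. We write $h(y\mid\cC)$ for $h(y_0\mid\cC)$. For a subgroup $V\subset M$, let $\gen V$ be the $\sigma$-algebra generated by the variables $\chi(y)$, $\chi\in V$. We write $H(V\mid\cC)$ for its conditional entropy when $V$ is finite. For an $R$-submodule $N$, we write $h(N\mid\cC)$ for the entropy of the factor $\gen N$. Passing to annihilators, and taking for $y$ the identity of $(X,\mu)$, we see that
\begin{equation}\label{eq:degenerate}
\begin{gathered}
\mu\text{ is $F$-degenerate if and only if there are $Q\geq1$ and}\\
\text{an $R$-submodule $N\neq0$ with }T^QN\subset N\text{ and }h(N)=0.
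\end{gathered}
\end{equation}

If $N'\subset N$ are submodules and $\cC\supset\gen{N'}$, then $H(V\mid\cC)$ is also defined for a finite subgroup $V$ of $N/N'$, by lifting its elements. It is at most $\log|V|$.

\begin{lemma}\label{lem:growth}
Suppose that $N/N'$ is an $R_p$-module of rank $\kappa$, generated by a finite subgroup $V$. Let $V_k=\sum_{n\in[0,k)^d}u^nV$, and let $\cC\supset\gen{N'}$ be shift-invariant. Then
\[\frac{\log|V_k|}{k^d}\to\kappa\log p\qquad\text{and}\qquad\frac{H(V_k\mid\cC)}{k^d}\to h(N\mid\cC).\]
In particular, if $\kappa=0$ then $h(N\mid\cC)=0$, and $h(N\mid\cC')=h(N'\mid\cC')$ for every shift-invariant $\cC'$.
\end{lemma}

\begin{proof}
Choose $\kappa$ elements of $V$ that are independent over $R_p$. They give $\dim V_k\geq\kappa k^d$. Some nonzero $P\in R_p$ maps $V$ into the free module that they span. The multiples of $P$ have codimension $O(k^{d-1})$ among the polynomials supported in $[0,k)^d$. Hence $\dim V_k\leq\kappa(k+O(1))^d+O(k^{d-1})$. The second limit is the definition of entropy, and the last assertion follows from \eqref{eq:add}.
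\end{proof}

\section{Entropy and time-invariant factors}\label{sec:entropy}

The next lemma spreads an entropy bound from one finite group of characters to arbitrary sums of its translates.

\begin{lemma}\label{lem:ratio}
Let $f$ be a real function on the finite subgroups of an abelian group, with $f(0)=0$, and put $f(V\mid U)=f(V+U)-f(U)$. Let $G$ be a set of injective endomorphisms of the group. Assume that
\[f(V\mid U)\leq f(V\mid U')\quad(U'\subset U),\qquad f(gV\mid gU)\leq f(V\mid U)\quad(g\in G).\]
If $f(V)\leq c\log|V|$ for some $V\neq0$, then there is a finite subgroup $W\neq0$ such that
\[f(\Phi W)\leq c\log|\Phi W|\quad\text{for every finite }\Phi\subset G,\qquad\text{where }\Phi W=\sum_{g\in\Phi}gW.\]
\end{lemma}

\begin{proof}
Let $W$ be minimal among the nonzero subgroups of $V$ with $f(W)\leq c\log|W|$. By minimality, $f(W\mid W_0)\leq c\log[W:W_0]$ for every subgroup $W_0$ of $W$. Let $U$ be a finite subgroup, let $g\in G$, and write $U\cap gW=gW_0$ with $W_0\subset W$. Then
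\[f(U+gW)-f(U)\leq f(gW\mid gW_0)\leq f(W\mid W_0)\leq c\log[W:W_0]=c\log[U+gW:U].\]
Add the groups $gW$, $g\in\Phi$, one at a time.
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $F$ be an abelian CA without soliton. Consider a probability space with a measure-preserving action $\sigma$ of $\Z^d$ and a measure-preserving map $\tau$ that commutes with it. Let $y$ be an $X$-valued random variable with $y\circ\sigma^n=\sigma^ny$ and $y\circ\tau=Fy$. If $\cI$ is a shift-invariant $\sigma$-algebra consisting of $\tau$-invariant sets, then $h(y\mid\cI)=h(y)$.
\end{proposition}

\begin{proof}
View $M$ as a module over the polynomial ring $R[T]$. It has a finite filtration by submodules $M_i$ whose quotients have the form $R[T]/\mathfrak p$ with $\mathfrak p$ prime \cite[Chapter~3]{Eis}. Fix $i$, and put $N=M_i/M_{i-1}\simeq R[T]/\mathfrak p$ and $\cB=\gen{M_{i-1}}$. By \eqref{eq:add} it suffices to prove that
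\[h(M_i\mid\cB)=h(M_i\mid\cB\vee\cI).\]
The ring $N$ is a domain of some prime characteristic $p$, and it is a finitely generated $R_p$-module. If its rank $\kappa$ is $0$, both sides vanish by Lemma~\ref{lem:growth}. We therefore assume $\kappa\geq1$, so that $\mathfrak p\cap R=pR$.

We first check that $T$ is transcendental over $\F_p$ in $N$. The ring $R[T]/\Ann(M)$ is integral over $R/\Ann_R(M)$, and $pR$ is a minimal prime of the latter. By incomparability, $\mathfrak p$ is minimal in the support of $M$. It is therefore an associated prime, which means that $N$ embeds in $M$. By Lemma~\ref{lem:dual}, $T$ is neither zero nor a root of unity in $N$, so it is transcendental.

Let $\cC$ be $\cB$ or $\cB\vee\cI$, and define
\[c(\cC)=\inf\Bigl\{\frac{H(V\mid\cC)}{\log|V|}\ :\ V\text{ a nonzero finite subgroup of }N\Bigr\}.\]
We have $\tau^{-1}\cC\subset\cC$, and hence
\[H(TV\mid\cC\vee\gen{TU})\leq H(TV\mid\tau^{-1}\cC\vee\gen{TU})=H(V\mid\cC\vee\gen U).\]
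So Lemma~\ref{lem:ratio} applies to $f=H(\,\cdot\mid\cC)$ and $G=\{u^nT^j:n\in\Z^d,\ j\geq0\}$.

\medskip\noindent\emph{Step 1: $h(M_i\mid\cC)=c(\cC)\,\kappa\log p$.}
The inequality $\geq$ follows from Lemma~\ref{lem:growth}. Conversely, let $c>c(\cC)$ and take $W$ from Lemma~\ref{lem:ratio}. The group $W+TW+\dots+T^{r-1}W$ generates, as an $R$-module, a nonzero ideal $J$ of $N$. By Lemmas~\ref{lem:growth} and~\ref{lem:ratio}, the preimage of $J$ in $M_i$ has entropy at most $c\kappa\log p$ given $\cC$. Since the domain $N$ is integral over $R_p$, the ideal $J$ contains a nonzero element of $R_p$. Thus $N/J$ has rank $0$, and $h(M_i\mid\cC)\leq c\kappa\log p$.

\medskip\noindent\emph{Step 2: $c(\cB)=c(\cB\vee\cI)$.}
The inequality $\geq$ is clear. Let $c>c(\cB\vee\cI)$, take $W$ from Lemma~\ref{lem:ratio}, and put $W_k=W+TW+\dots+T^{k-1}W$. Then $H(W_k\mid\cB\vee\cI)\leq c\log|W_k|$ for all $k$.

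Let $\cI_0\subset\cI$ be a finite $\sigma$-algebra. The sequences $H(W_k\mid\cB)$ and $H(W_k\mid\cB\vee\cI_0)$ are subadditive, because $\tau^{-1}$ maps each conditioning $\sigma$-algebra into itself. They differ by at most $H(\cI_0)$. So they have the same linear growth rate $\gamma$, and $k\gamma\leq H(W_k\mid\cB\vee\cI_0)$ for every $k$. Taking the infimum over $\cI_0$ gives $k\gamma\leq c\log|W_k|$. Therefore
\[H(W_k\mid\cB)=k\gamma+o(k)\leq c\log|W_k|+o(k).\]
Since $T$ is transcendental, $\log|W_k|\geq k\log p$. Dividing by $\log|W_k|$ gives $c(\cB)\leq c$.

\medskip
The two steps give the required equality.
\end{proof}

\section{Formal characters}\label{sec:formal}

To describe the leading edge of $T^t\chi$ we allow characters to extend infinitely far in the direction where $\ell$ decreases.

\begin{definition}[Formal character]
A \emph{formal character} is a series $\varphi=\sum_n\varphi_nu^n$ with $\varphi_n\in\widehat\A$ that has, for each real $L$, only finitely many nonzero terms with $\ell(n)>-L$. The sum of these terms is a character, the \emph{truncation} $\varphi^{[L]}$. The \emph{degree} of $\varphi$ is the largest value of $\ell(n)$ with $\varphi_n\neq0$, and $\deg0=-\infty$.
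\end{definition}

Formal characters form a group $\Mb$. It is complete for the topology in which $\varphi_k\to0$ means $\deg\varphi_k\to-\infty$. The series of the same kind with coefficients in $\Z/|\A|\Z$ form a ring $\Lambda$, and $\Mb$ is a $\Lambda$-module of finite length. The residue fields of $\Lambda$ are the fields $\Lambda_p=\Lambda/p\Lambda$, where $p$ divides $|\A|$. Each is complete for the non-archimedean absolute value $\exp(\deg)$. A $\Lambda$-linear endomorphism of $\Mb$ raises degrees by a bounded amount, so it is continuous. The map $T$ extends to such an endomorphism.

We use the following facts about complete non-archimedean fields \cite[\S II.4]{Neu}. All norms on a finite-dimensional vector space are equivalent, and subspaces are closed. The degree extends uniquely to any finite extension of $\Lambda_p$, with values in $\mathbb Q\cdot\ell(\Z^d)$. The minimal polynomial of an element of degree $\leq0$ has coefficients of degree $\leq0$, and its constant term has degree $0$ if the element has degree $0$.

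\begin{definition}[Steady pair]
Let $\delta$ be a $\Lambda$-linear endomorphism of $\Mb$ and let $\psi\in\Mb$. The pair $(\delta,\psi)$ is \emph{steady} if $\delta^k\psi$ does not tend to $0$ and if, for every $L$, the sequence $\bigl((\delta^k\psi)^{[L]}\bigr)_k$ is eventually periodic.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $\theta$ be a $\Lambda$-linear endomorphism of $\Mb$, and suppose that $\theta^k\psi\neq0$ for all $k\geq0$. Then there are $a\geq1$ and $m\in\Z^d$ such that $(u^{-m}\theta^a,\psi)$ is steady.
\end{lemma}

\begin{proof}
The module $E=\Lambda[\theta]\psi$ has finite length. Its composition factors over $\Lambda[\theta]$ are finite field extensions $\K_i=\Lambda_{p_i}(\beta_i)$, on which $\theta$ acts as multiplication by $\beta_i$. The $\beta_i$ are not all zero, since $\theta$ is not nilpotent on $E$. Choose $a$ and $m$ with $a\max_i\deg\beta_i=\ell(m)$, and put $\delta=u^{-m}\theta^a$.

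The element $u^{-m}\beta_i^a$ has degree $\leq0$. Lift its minimal polynomial to a monic $P_i\in\Lambda[Y]$ with coefficients of degree $\leq0$, and put $P=\prod_iP_i$. Then $P(\delta)E=0$. Let $L>0$, and work in the ring of series of degree $\leq0$ modulo the ideal of series of degree $\leq-L$. Every element of this ring is an integer plus a nilpotent element, so the coefficients of $P$ generate a finite subring. Hence the remainder $\sum_jc_{k,j}Y^j$ of $Y^k$ modulo $P$ is eventually periodic in $k$ modulo that ideal. Since $\delta^k\psi=\sum_jc_{k,j}\delta^j\psi$ and $L$ is arbitrary, all truncations of $\delta^k\psi$ are eventually periodic.

Now take $i$ with $\deg\beta_i$ maximal. A module of finite length over a commutative ring contains a copy of each of its composition factors. So there is a nonzero $\psi'\in\Lambda[\theta]\psi$ lying in a copy of $\K_i$. The minimal polynomial of $u^{-m}\beta_i^a$ has a constant term of degree $0$. This gives a finite relation $\psi'=\sum_{j\geq1}c_j\delta^j\psi'$ with $\deg c_j\leq0$. Consequently $\deg\delta^k\psi'\leq\max_{j>k}\deg\delta^j\psi'$ for all $k$, and $\delta^k\psi'$ does not tend to $0$. As $\psi'$ is the image of $\psi$ by a continuous map that commutes with $\delta$, neither does $\delta^k\psi$.
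\end{proof}

Let $\Zh=\varprojlim\Z/q\Z$ be the group of profinite integers, with its Haar probability measure $dz$.

\begin{lemma}\label{lem:limits}
Let $(\delta,\psi)$ be steady. For each $z\in\Zh$, the sequence $\delta^k\psi$ has a limit $\psi_z$ when $k\to+\infty$ in $\N$ and $k\to z$ in $\Zh$. The map $z\mapsto\psi_z$ is continuous and satisfies $\psi_{z+1}=\delta\psi_z$. All the $\psi_z$ are nonzero and have the same additive order.
\end{lemma}

\begin{proof}
Existence and continuity follow from the eventual periodicity of truncations, and the relation follows from the continuity of $\delta$. For an integer $j$, the set $\{z:j\psi_z=0\}$ is closed and stable under $z\mapsto z+1$, so it is empty or equal to $\Zh$. For $j=1$ it is not $\Zh$, because $\delta^k\psi$ does not tend to $0$.
\end{proof}

\section{Predictability and degeneracy}\label{sec:predict}

In this section $\mu$ is a shift-invariant measure on $X$, $x$ is the identity map of $(X,\mu)$, and $h=h(x)$. We fix a shift-invariant $\sigma$-algebra $\cG$ on $X$ such that
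\begin{equation}\label{eq:G}
h(x\mid\cG)=h.
\end{equation}
For $L$ in the countable group $\ell(\Z^d)$, let $\cP_L$ be the $\sigma$-algebra generated by $\cG$ and by the cells $x_n$ with $\ell(n)\leq-L$. Let $\mu^L_x$ denote the conditional measures given $\cP_L$.

\begin{definition}[Predictable formal character]
Put
\[D_L(x)=\{\varphi\in\Mb:\varphi^{[L]}\text{ is $\mu^L_x$-almost surely constant}\},\qquad D(x)=\bigcap_{L\in\ell(\Z^d)}D_L(x).\]
The elements of $D(x)$ are said to be \emph{predictable} at $x$.
\end{definition}

The set $D_L(x)$ is a subgroup that contains all elements of degree $\leq-L$. So $D(x)$ is a closed subgroup of $\Mb$. For almost every $x$ and all $n$ and $L$, we have $D_L(\sigma^nx)=u^{-n}D_{L-\ell(n)}(x)$, and thus
\begin{equation}\label{eq:equiv}
D(\sigma^nx)=u^{-n}D(x).
\end{equation}
A character $\eta\in M$ belongs to $D_L(x)$ for almost every $x$ if and only if it is $\cP_L$-measurable modulo $\mu$.

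We first show that almost sure predictability of a formal character gives a factor of zero entropy.

\begin{proposition}\label{prop:degenerate}
Let $p$ be a prime, let $Q\geq1$, and let $\varphi\in\Mb$ have order $p$. If $T^{Qi}\varphi\in D(x)$ for almost every $x$ and all $0\leq i<r$, then $\mu$ is $F$-degenerate.
\end{proposition}

\begin{proof}
For a finite subgroup $V$ of $M[p]$, put
\[V^+=V+T^QV+\dots+T^{Q(r-1)}V\qquad\text{and}\qquad f(V)=H(V^+).\]

\noindent\emph{Step 1: the ratio $f(V)/\log|V|$ takes arbitrarily small values.}
By \eqref{eq:equiv}, the hypothesis holds for every $u^n\varphi$. So we may assume $\deg\varphi=0$. For integers $a<b$ and $K\geq0$, the set
\[B(a,b,K)=\{n\in\Z^d:a<\ell(n)\leq b,\ |n_2|,\dots,|n_d|\leq K\}\]
has exactly $(b-a)(2K+1)^{d-1}$ points. These sets are F\o lner when $b-a$ and $K$ tend to infinity. Fix an integer $C$ that bounds $|\ell|$ on the neighborhoods of the automata $F^{Qi}$, $i<r$.

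For a large integer $L$, let $V$ be the group generated by the characters $(u^n\varphi)^{[L]}$ with $n\in B(-L,0,K)$. They have distinct degrees, so
\[\log|V|=L(2K+1)^{d-1}\log p.\]
All characters of $V^+$ are supported in $B=B(-L-C,C,K+K_0)$, where $K_0$ depends on $L$ but not on $K$. Moreover $T^{Qi}\bigl((u^n\varphi)^{[L]}\bigr)$ differs from $u^nT^{Qi}\varphi$ by an element of degree $\leq-L+C$. It therefore belongs to $D_{L-C}(x)$ almost surely. So $\gen{V^+}$ is measurable with respect to both $x_B$ and $\cP_{L-C}$, and
\[f(V)\leq H(x_B)-H(x_B\mid\cP_{L-C}).\]

Let $B'=B(-L+C,C,K+K_0)$, and apply the chain rule to $x_{B'}$ in the order $\ell$. Each cell $n\in B'$ is conditioned only on $\cG$ and on cells $n'$ with $\ell(n')<\ell(n)$. By \eqref{eq:past} and \eqref{eq:G},
\[H(x_B\mid\cP_{L-C})\geq H(x_{B'}\mid\cP_{L-C})\geq|B'|\,h.\]
Now let $L\to\infty$, choosing $K$ so that $K/(1+K_0)\to\infty$. Then $H(x_B)/|B|\to h$, $|B'|/|B|\to1$ and $\log|V|/|B|\to\log p$. Hence $f(V)/\log|V|\to0$.

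\medskip\noindent\emph{Step 2: construction of the factor.}
Lemma~\ref{lem:ratio} applies to $f$ and $G=\{u^n:n\in\Z^d\}$. For each $c>0$ it gives a finite group $0\neq W\subset M[p]$ with $f(\Phi W)\leq c\log|\Phi W|$ for all finite $\Phi\subset G$. By Lemma~\ref{lem:growth}, the module $RW^+$ has entropy at most $cr\log p$. By the Cayley--Hamilton theorem, it is stable under $T^Q$.

We thus have nonzero $T^Q$-stable submodules $N_j$ of $M[p]$ with $h(N_j)\leq2^{-j}$. The modules $N'_k=\sum_{j\geq k}N_j$ are finitely generated and $T^Q$-stable, and $h(N'_k)\leq2^{1-k}$. They decrease, so their rank is constant from some index $k_0$ on. By Lemma~\ref{lem:growth}, $h(N'_{k_0})=h(N'_k)$ for all $k\geq k_0$. Therefore $h(N'_{k_0})=0$, and \eqref{eq:degenerate} applies.
\end{proof}

The next proposition passes from predictability with positive probability to almost sure predictability. This is the only place where total ergodicity is used.

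\begin{proposition}\label{prop:spread}
Suppose that $F$ has no soliton and that $\mu$ is totally ergodic. Let $(T,\chi)$ be a steady pair, with limits $\psi_z$. If the set $\{(z,x):\psi_z\in D(x)\}$ has positive measure for $dz\otimes\mu$, then $\mu$ is $F$-degenerate.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limits}, after multiplying all the $\psi_z$ by a fixed integer we may assume that they have the same prime order $p$. The hypothesis is preserved, since $D(x)$ is a group.

\medskip\noindent\emph{Step 1: the dependence on $z$.}
The space $E=\Lambda[T]\psi_0$ is finite-dimensional over $\Lambda_p$. It is closed, so it contains every $\psi_z$. We have $T^{j!}\psi_0=\psi_{j!}\to\psi_0$. Hence $T^{j!}$ tends to the identity on $E$ pointwise, and therefore in operator norm. Fix $q\geq1$ such that $v=T^q-1$ lowers the degree of every element of $E$ by at least $1$.

In characteristic $p$ we have $T^{qp^k}=1+v^{p^k}$ on $E$. By continuity,
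\begin{equation}\label{eq:binomial}
\psi_{z+qp^kz'}=\bigl(1+v^{p^k}\bigr)^{z'}\psi_z\qquad(z,z'\in\Zh).
\end{equation}
Here $(1+Y)^{z'}\in\F_p[[Y]]$ is defined by the image of $z'$ in $\Z_p$, and the series converges because $v$ lowers degrees. In particular, $\psi_z$ depends only on the residues of $z$ modulo the numbers $qp^k$, $k\geq0$.

\medskip\noindent\emph{Step 2: choice of a point.}
There are countably many events of the form $\{x':\eta\in D_L(x')\}$ with $\eta\in M$. By total ergodicity we can fix a point $x$ with the following properties:
\begin{itemize}
\item equation \eqref{eq:equiv} holds at $x$;
\item for every $n\neq0$, the orbit $(\sigma^{jn}x)_{j\geq1}$ visits each finite intersection of these events with frequency equal to its measure;
\item the closed set $Z_0=\{z:\psi_z\in D(x)\}$ has positive measure.
\end{itemize}
Translation is continuous in $L^1(\Zh)$. So, for $Q$ a large factorial, the set $Z=\bigcap_{0\leq i<r}(Z_0-Qi)$ has positive measure. Define the subgroups
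\[D'(x')=\{\varphi\in E:T^{Qi}\varphi\in D(x')\text{ for }0\leq i<r\}.\]
Then $Z=\{z:\psi_z\in D'(x)\}$ and $D'(\sigma^nx)=u^{-n}D'(x)$. The set $Z$ is closed and is determined by the residues modulo the numbers $qp^k$. By martingale convergence, there is $z_0$ such that the relative measure of $Z$ in $z_0+qp^k\Zh$ tends to $1$. Put $\psi=\psi_{z_0}$.

\medskip\noindent\emph{Step 3: a second change of frame.}
By Lemma~\ref{lem:dual}, $v$ is injective on $M[p]$. Its determinant on this free module is nonzero, so it is also injective on $\Mb[p]$. Lemma~\ref{lem:frame} gives $a$ and $m$ such that $(\delta,\psi)$ is steady, where $\delta=u^{-m}v^a$. We have $m\neq0$ because $v^j\psi\to0$. The degrees of the $\delta^j\psi$ are bounded above by some constant $C$. Let $\varphi\in E$ be the limit of $\delta^j\psi$ at $0\in\Zh$, which is nonzero by Lemma~\ref{lem:limits}.

Fix $L\in\ell(\Z^d)$, and consider the event
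\[\mathcal E=\{x':T^{Qi}\varphi\in D_L(x')\text{ for }0\leq i<r\}.\]
It is enough to show that $\mu(\mathcal E)=1$. Indeed, $L$ is arbitrary, so Proposition~\ref{prop:degenerate} will then apply to $\varphi$.

Since $T$ raises degrees by a bounded amount, there is $L'$ such that $x'\in\mathcal E$ whenever $D'(x')$ contains an element $\varphi'$ with $\deg(\varphi'-\varphi)\leq-L'$. By steadiness, there is $b\geq1$ with
\begin{equation}\label{eq:close}
\deg(\delta^{bj}\psi-\varphi)\leq-L'\qquad\text{for all }j\geq1.
\end{equation}

\noindent\emph{Step 4: counting leading terms.}
Let $\varepsilon>0$. Choose $k$ such that $C-p^k\leq-L'$ and such that $Z$ has relative measure at least $1-\varepsilon$ in $z_0+qp^k\Zh$. Put $w=v^{p^k}$, and consider the $\F_p$-vector space
\[S=\{g\in\F_p[[Y]]:g(w)\psi\in D'(x)\}.\]
By \eqref{eq:binomial}, $S$ contains $(1+Y)^{z'}$ for a set of $z'\in\Zh$ of measure at least $1-\varepsilon$.

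Let $J$ be a power of $p$. Modulo $Y^J$, the series $(1+Y)^{z'}$ depends only on $z'$ modulo $J$, and the $J$ residues give a basis of $\F_p[Y]/(Y^J)$. So the image of $S$ in this quotient has dimension at least $(1-\varepsilon)J$. By Gaussian elimination, for all but at most $\varepsilon J$ exponents $e<J$, the space $S$ contains a series
\[g=Y^e(1+c_1Y+c_2Y^2+\cdots).\]
Suppose that such an exponent has the form $e=abj$ with $j\geq1$, and put $n=bp^km\neq0$. Then $w^e=u^{jn}\delta^{bjp^k}$, so that
\[\varphi':=u^{-jn}g(w)\psi=(1+c_1w+c_2w^2+\cdots)\,\delta^{bjp^k}\psi\]
belongs to $D'(\sigma^{jn}x)$. The terms that contain $w$ have degree at most $C-p^k\leq-L'$. With \eqref{eq:close} this gives $\deg(\varphi'-\varphi)\leq-L'$, and hence $\sigma^{jn}x\in\mathcal E$.

We have shown that $\sigma^{jn}x\in\mathcal E$ for all but at most $\varepsilon J$ of the integers $1\leq j<J/(ab)$. The vector $n$ does not depend on $J$. Letting $J\to\infty$ gives $\mu(\mathcal E)\geq1-ab\varepsilon$. Since $a$ and $b$ do not depend on $\varepsilon$, we get $\mu(\mathcal E)=1$.
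\end{proof}

\section{Characterization of randomization in uniform density}\label{sec:main}

It remains to show that a failure of randomization produces predictable formal characters.

\begin{proposition}\label{prop:steady}
Suppose that $F$ has no soliton, and that $\mu$ is totally ergodic and not $F$-degenerate. Let $\chi\in M$ be such that $(T,\chi)$ is steady. Then, for every sequence of intervals with $|I_k|\to\infty$,
\[\frac1{|I_k|}\sum_{t\in I_k}\mu[T^t\chi]\to0.\]
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, the averages have a nonzero limit. Draw $t$ uniformly in $I_k$ and, independently, draw $x$ according to $\mu$. Along a further subsequence, the law of $(t,x,F^tx)$ converges to a measure $\rho$ on $\Zh\times X\times X$. Its $(z,x)$-marginal is $dz\otimes\mu$. It is invariant under the maps
\[(z,x,y)\mapsto(z,\sigma^nx,\sigma^ny)\qquad\text{and}\qquad(z,x,y)\mapsto(z+1,x,Fy).\]
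Let $g(z,x)$ be the conditional expectation of $\chi(y)$ given $(z,x)$. Its integral is the limit of the averages, so $g\neq0$ on a set of positive measure. For a residue class $U\subset\Zh$, put
\[g_U(x)=\int_Ug(z,x)\,dz.\]
Let $\cG$ be the $\sigma$-algebra on $X$ generated by all the functions $g_U\circ\sigma^n$.

\medskip\noindent\emph{Step 1: $\cG$ satisfies \eqref{eq:G}.}
Let $\rho_x$ be the conditional law of $(z,y)$ given $x$. Draw $x$ according to $\mu$, and then draw $(z^1,y^1),(z^2,y^2),\dots$ independently according to $\rho_x$. The resulting law is invariant under the shifts. It is also invariant under the map $\tau$ that fixes $x$ and sends each $(z^i,y^i)$ to $(z^i+1,Fy^i)$.

Apply Proposition~\ref{prop:invariant} to the CA $F\times\dots\times F$, to the variable $\mathbf y=(y^1,\dots,y^j)$, and to the $\sigma$-algebra generated by $x$. We get $h(\mathbf y\mid x)=h(\mathbf y)$, and then $h(x\mid\mathbf y)=h(x)$ by \eqref{eq:add}. The residues of the $z^i$ modulo any integer are shift-invariant and finite-valued, so conditioning on them does not change entropy. Passing to the limit,
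\[h\bigl(x\mid(z^i,y^i)_{i\geq1}\bigr)=h(x).\]
By the law of large numbers, $g_U(x)=\lim_jj^{-1}\sum_{i\leq j}\mathbf 1_U(z^i)\chi(y^i)$ almost surely. So $\cG$ is contained, modulo null sets, in the $\sigma$-algebra generated by $(z^i,y^i)_{i\geq1}$. This proves \eqref{eq:G}. We define $\cP_L$ and $D(x)$ using this $\cG$.

\medskip\noindent\emph{Step 2: $\psi_z\in D(x)$ for almost every $(z,x)$ with $g(z,x)\neq0$.}
Here $\psi_z$ denotes the limits of the pair $(T,\chi)$. Fix $L\in\ell(\Z^d)$. Let $U$ be a residue class modulo a multiple of the eventual period of $(T^t\chi)^{[L]}$. Then $\eta=\psi_z^{[L]}$ is the same for all $z\in U$, and $(T^t\chi)^{[L]}=\eta$ for all large integers $t\in U$.

Testing against continuous functions shows that $g_U$ is the weak limit in $L^2(\mu)$ of the uniformly bounded functions
\[x\mapsto\frac1{|I_k|}\sum_{t\in I_k\cap U}\chi(F^tx).\]
For large $t\in U$, the function $\overline{\eta(x)}\,\chi(F^tx)$ depends only on the cells with $\ell(n)\leq-L$. Closed subspaces of $L^2(\mu)$ are weakly closed, so $\overline\eta\,g_U$ is $\cP_L$-measurable. The function $g_U$ is $\cP_L$-measurable too, by the definition of $\cG$. On the set $\{g_U\neq0\}\in\cP_L$, the character $\eta$ is the quotient of these two functions. Hence $\psi_z\in D_L(x)$ for all $z\in U$ and almost every $x$ with $g_U(x)\neq0$.

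By martingale convergence, $j!\,g_{z+j!\Zh}(x)\to g(z,x)$ for almost every $(z,x)$. So almost every $(z,x)$ with $g(z,x)\neq0$ satisfies $\psi_z\in D_L(x)$. There are countably many values of $L$, which proves the claim.

\medskip
Proposition~\ref{prop:spread} now shows that $\mu$ is $F$-degenerate, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be an abelian CA on $\A^{\Z^d}$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $F$ has no soliton;
\item $F$ randomizes in uniform density every totally ergodic measure that is not $F$-degenerate;
\item $F$ randomizes in uniform density every harmonically mixing measure;
\item $F$ randomizes in density every harmonically mixing measure.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $\mu$ be as in (ii), and let $\chi\neq0$. By Lemma~\ref{lem:dual}, $T^k\chi\neq0$ for all $k$. By Lemma~\ref{lem:frame}, $(T_1,\chi)$ is steady for some $T_1=u^{-m}T^a$. The map $T_1$ is the dual of $F_1=\sigma^{-m}F^a$, which has no soliton. The measure $\mu$ is not $F_1$-degenerate, since a shift-invariant subgroup that is stable under $F_1^Q$ is stable under $F^{aQ}$.

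For $0\leq i<a$, the pair $(T_1,T^i\chi)$ is steady as well. Indeed, each truncation of $T^iT_1^s\chi$ is determined by a fixed truncation of $T_1^s\chi$. Moreover, $T_1^sT^i\chi\to0$ would imply $T_1^{s+1}\chi=u^{-m}T^{a-i}T_1^sT^i\chi\to0$.

By shift invariance, $\mu[T^{as+i}\chi]=\mu[T_1^sT^i\chi]$. Applying Proposition~\ref{prop:steady} to $F_1$ for each $i$, we find that the averages of $\mu[T^t\chi]$ over long intervals tend to $0$. This holds for every $\chi\neq0$, and Lemma~\ref{lem:cesaro} gives (ii).

$(ii)\Rightarrow(iii)$. Let $\beta$ be the Bernoulli measure whose marginal is the average of the Dirac mass at $0$ and the uniform measure on $\A$. Then $\beta[\chi]=2^{-\rank\chi}$. The measure $\beta$ is totally ergodic. It has full support and completely positive entropy, so it is not $F$-degenerate. By (ii), for each $\chi\neq0$ and each $K$, the set of times with $\rank(T^t\chi)\leq K$ has zero Banach density. This gives (iii).

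$(iii)\Rightarrow(iv)$ is clear.

$(iv)\Rightarrow(i)$. If $F$ has a soliton, Lemma~\ref{lem:dual} gives $\chi\neq0$ with $T\chi=0$ or $T^a\chi=u^n\chi$. Then $\rank(T^t\chi)$ is bounded, and $F^t\beta[\chi]$ stays away from $0$. As $\beta$ is harmonically mixing, (iv) fails.
\end{proof}

The equivalence of (i) and (iv) is the characterization of \cite{HST}, proved there in dimension one. For many automata, the hypothesis in (ii) reduces to positive entropy.

\begin{corollary}\label{cor:prime}
Let $p$ be a prime. In each of the following cases, $F$ randomizes in uniform density every totally ergodic measure of positive entropy:
\begin{enumerate}[(a)]
\item $\A=\Z/p\Z$ and $F=\sum_nc_n\sigma^n$ has at least two nonzero coefficients;
\item $\A=\F_p^r$ with $r\geq2$, and the characteristic polynomial of $T^Q$ is irreducible over $\F_p(u_1,\dots,u_d)$ for every $Q\geq1$.
\end{enumerate}
\end{corollary}

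\begin{proof}
In case (a), $T$ is multiplication by an element of the domain $R_p$ that is nonzero and is not a unit. In case (b), no power of $T$ has an eigenvalue in $R_p$. In both cases $F$ has no soliton, by Lemma~\ref{lem:dual}. In both cases a nonzero $T^Q$-stable submodule $N$ has the same rank as $M$. By Lemma~\ref{lem:growth}, $h(N)$ is then the entropy of the measure. So a measure of positive entropy is not $F$-degenerate.
\end{proof}

\begin{example}
The CA $F_2$ of \cite{HST}, which has non-commuting coefficients, is defined on $(\F_2^2)^\Z$ by $F_2(x,x')=(\sigma x+x',x)$. The characteristic polynomial of its dual is $Y^2+uY+1$. It is irreducible over $\F_2(u)$, with conjugate roots $\zeta$ and $\zeta^{-1}$. If $\zeta^Q$ belonged to $\F_2(u)$, then $\zeta^Q=\zeta^{-Q}$, and $u=\zeta+\zeta^{-1}$ would be algebraic over $\F_2$. So case (b) applies, and $F_2$ randomizes every totally ergodic measure of positive entropy.
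\end{example}

\begin{theorem}\label{thm:cpe}
Let $F$ be an abelian CA without soliton, and let $\mu$ have completely positive entropy. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $F$ randomizes $\mu$ in uniform density;
\item $F$ randomizes $\mu$ in density;
\item $\mu$ is not carried by a coset of a proper closed shift-invariant subgroup that is stable under a power of $F$.
\end{enumerate}
In particular, they hold whenever $\mu$ has full support.
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is clear. Suppose that $\mu$ is carried by a coset of a proper closed subgroup $X'$ with $F^Q(X')\subset X'$, and let $\chi\neq0$ be trivial on $X'$. Then $|\mu[T^{Qt}\chi]|=1$ for all $t$, so (ii) fails.

Assume (iii). Let $\xi$ be a finite-valued variable that is invariant under $\sigma^n$ for some $n\neq0$. Then $\xi_{[0,k)^d}$ is determined by $O(k^{d-1})$ of its coordinates. So $\xi$ has zero entropy and is constant. Thus $\mu$ is totally ergodic. If the image of $\mu$ in a quotient $X/X'$ has zero entropy, it is a Dirac mass, so $\mu$ is carried by a coset of $X'$. Hence $\mu$ is not $F$-degenerate, and Theorem~\ref{thm:main} gives (i).
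\end{proof}

\begin{example}
Total ergodicity cannot be replaced by ergodicity, as Pivato showed \cite{Piv}. Take $F=1+\sigma$ on $\F_2^\Z$, let $\lambda_0$ be the Haar measure of $\{x:x_{2i}=0\text{ for all }i\}$, and put $\mu=(\lambda_0+\sigma\lambda_0)/2$. This measure is ergodic and has entropy $\frac12\log2$. It is fixed by $F^2=1+\sigma^2$, so it is not randomized.

In dimension $2$, take independent rows with law $\mu$, and let $F$ act on each row. The resulting measure has positive entropy and is ergodic under every subgroup of finite index, but it is fixed by $F^2$. This explains why our definition of total ergodicity involves each individual shift.
\end{example}

\begin{remark}
The entropy hypothesis cannot be dropped: some fully supported measures that are mixing of all orders are not randomized \cite{PY4}. It is not a necessary condition in general, since $1+\sigma$ randomizes some measures of zero entropy \cite{Piv,PY3}.
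\end{remark}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} relies on weak limits and gives no rate of convergence. It leaves the following questions.

\begin{itemize}
\item Under the hypotheses of Theorem~\ref{thm:main}(ii), is the $F$-orbit of $\mu$-almost every configuration equidistributed for $\lambda$? This would be the full analogue of Host's theorem \cite{Host}.
\item Do the same measures become random along polynomial times, as harmonically mixing measures do in the setting of \cite{SS}?
\item The CA $F_2$ randomizes harmonically mixing measures with no exceptional times \cite{HST}. Does it do so for all fully supported measures of completely positive entropy?
\item For an ergodic measure of positive entropy that is not totally ergodic, do the Ces\`aro means converge, and how does the limit depend on the rational spectrum?
\end{itemize}

\end{document}
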